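\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}

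\begin{document}

\title[Weierstrass sections and the critical level]{Weierstrass sections, the centre at the critical level and Vinberg's problem for non-reductive Lie algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\q$ be an algebraic Lie algebra whose Poisson semicentre equals its Poisson centre and is polynomial. Assume that $\q^*$ has a Weierstrass section consisting of regular elements, or that its singular set has codimension at least three. We prove the Feigin--Frenkel theorem for $\q$: the centre of its affine vertex algebra at the critical level is freely generated by lifts of the basic invariants and their derivatives. We deduce that the shift of argument subalgebras of $S(\q)$ lift to commutative subalgebras of $U(\q)$. This solves Vinberg's problem for all truncated biparabolic subalgebras in type A and all truncated maximal parabolic subalgebras in types B, D and ${\rm E}_6$. The reductive case is not used, and is obtained anew.
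\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $k$ is an algebraically closed field of characteristic zero.

Let $\q$ be an algebraic Lie algebra over $k$. Its Poisson centre $Y(\q)$ is the algebra of invariants in $S(\q)$, and its Poisson semicentre $Sy(\q)$ is the span of the semi-invariants. The canonical truncation $\q_\Lambda$ of $\q$ satisfies $Sy(\q)=Sy(\q_\Lambda)=Y(\q_\Lambda)$ \cite{BGR}, so in studying the semicentre one may assume that $Sy(\q)=Y(\q)$.

A \emph{Weierstrass section} is an affine subspace $\Sigma\subset\q^*$ such that restriction is an isomorphism from $Y(\q)$ onto $k[\Sigma]$. For $\q$ reductive, such a section was found by Kostant \cite{K}. Adapted pairs, introduced by Joseph and Lamprou \cite{JL}, provide them for many non-reductive algebras. Joseph treated all truncated biparabolic subalgebras in type A \cite{J2}. Fauquant-Millet and Lamprou \cite{FL1,FL2} completed the case of truncated maximal parabolic subalgebras in types B, D and ${\rm E}_6$. Further families appear in \cite{FM1,FM2}.

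For a reductive algebra, the polynomiality of $Y(\q)$ has two quantum counterparts. The first is the theorem of Feigin and Frenkel \cite{FF2}: at the critical level, each basic invariant lifts to a central element of the affine vertex algebra of $\q$, and these lifts and their derivatives freely generate the centre. The second concerns the Poisson commutative subalgebra $\cA_\mu\subset S(\q)$ obtained by shifting the invariants in a direction $\mu\in\q^*$ \cite{MF}. Vinberg \cite{Vi} asked whether $\cA_\mu$ lifts to a commutative subalgebra of $U(\q)$. Rybnikov \cite{Ry} and Feigin, Frenkel and Toledano Laredo \cite{FFT} deduced a positive answer for regular $\mu$ from the Feigin--Frenkel theorem.

Both statements make sense for any $\q$, and the algebras $\cA_\mu$ of truncated parabolic subalgebras were already the subject of \cite{JL}. Outside the reductive case they have been proved for special families. Arakawa and Premet \cite{AP} used affine W-algebras to treat centralisers of nilpotent elements satisfying the hypotheses of \cite{PPY}. Molev gave explicit central elements for centralisers in type A \cite{Mo1} and for classical Takiff algebras \cite{Mo2}. In another direction, Yakimova \cite{Y} showed that every $U(\q)$ contains a commutative subalgebra of the largest possible transcendence degree, but that subalgebra is not constructed as a lift of $\cA_\mu$.

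Here we show that both statements follow from a purely classical hypothesis. \emph{If $Sy(\q)=Y(\q)$ and $\q^*$ has a Weierstrass section consisting of regular elements, then the Feigin--Frenkel theorem holds for $\q$} (Theorem~\ref{FF}), \emph{and $\cA_\mu$ lifts to a commutative subalgebra of $U(\q)$ for every regular $\mu$} (Theorem~\ref{Vinberg}). Every section given by an adapted pair consists of regular elements. The same conclusions hold, with no section, if $Sy(\q)=Y(\q)$ is polynomial and the singular set of $\q^*$ has codimension at least three. The application to biparabolic subalgebras is Theorem~\ref{bipar}.

We lift an invariant one filtration degree at a time. At each step the obstruction is a $1$-cocycle of $\q[[t]]$, with values in the functions on $\q^*[[t]]$. The main point is a lemma of vanishing (Lemma~\ref{vanishing}), valid for every algebraic Lie algebra: at the critical level, this cocycle vanishes on the stabiliser of every regular arc. To prove it, we choose a polarization along a general arc (Section~\ref{secpol}) and form its semi-infinite cohomology complex. The critical level is what makes the differential square to zero. Either of our two hypotheses then implies that the cocycle is a coboundary (Section~\ref{secexact}). This last step needs a hypothesis, and we make no claim about the two problems for arbitrary Lie algebras.

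Several ingredients are due to others. The construction of polarizations follows Duflo \cite{Du}. The semi-infinite complex is that of \cite{Fe,FGZ}, see also \cite[3.8]{BD}. For a Borel subalgebra, the cancellation of cocycles that we use is the one behind Wakimoto modules \cite{FF1,Vo}. Kostant's section was applied to arcs in \cite{RT,FT}. The relative Poincar\'e lemma in Section~\ref{secexact} is Malgrange's \cite{Ma}, and the deduction in Section~\ref{secshift} is Rybnikov's \cite{Ry}.

\section{Preliminaries.}\label{prelim}

Let $Q$ be a connected linear algebraic group with Lie algebra $\q$. Let $N=\dim\q$, let $\ell$ be the index of $\q$, and set $b=(N+\ell)/2$. For $f\in\q^*$, the stabiliser $\q^f$ is the kernel of the form $B_f(x,x')=f([x,x'])$. One calls $f$ regular if $\dim\q^f=\ell$, and then $\q^f$ is abelian \cite[1.11.7]{Di}. The regular elements form an open set $\q^*_\reg$, with complement $\q^*_\sing$.

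We consider the following conditions.
\begin{itemize}
\item[(P)] $Sy(\q)=Y(\q)$, and this algebra is polynomial.
\item[(W)] (P) holds, and some Weierstrass section is contained in $\q^*_\reg$.
\item[(C)] (P) holds, and $\q^*_\sing$ has codimension at least three.
\end{itemize}
Under (P), every irreducible $Q$-stable hypersurface of $\q^*$ is the zero set of an invariant, and every rational invariant is a quotient of two elements of $Y(\q)$. By Rosenlicht's theorem, $Y(\q)$ then has $\ell$ free homogeneous generators $F_1,\dots,F_\ell$. We write $d_i=\deg F_i$.

An \emph{adapted pair} is a pair $(h,y)\in\q\times\q^*_\reg$ such that $\ad h$ is semisimple and $h\cdot y=-y$ for the coadjoint action. The next lemma is essentially in \cite[Section 2]{JS}.

\begin{lemma}\label{classical}
Assume (P).
\begin{enumerate}
\item[(i)] For every regular $f$, the $dF_i(f)$ form a basis of $\q^f$.
\item[(ii)] If $\q$ has an adapted pair, then (W) holds.
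\item[(iii)] If $\Sigma\subset\q^*_\reg$ is a Weierstrass section, then the action map $Q\times\Sigma\to\q^*$ is smooth, and $\q^*\setminus Q\Sigma$ has codimension at least two.
\item[(iv)] Under (W) or (C), $\q^*_\sing$ has codimension at least two and $\sum d_i=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that the $dF_i$ are dependent along an irreducible hypersurface $H$. Then $H$ is $Q$-stable, so its ideal is generated by some $p\in Y(\q)$. The algebra $Y(\q)/pY(\q)$ has transcendence degree $\ell-1$ and embeds in $k[H]$. Hence, at a general point of $H$, the restrictions of the $dF_i$ to the tangent space of $H$ span a space of dimension $\ell-1$. But $dp$ is a nonzero combination of the $dF_i$ with zero restriction. So the $dF_i$ are independent there, a contradiction. On $\q^*_\reg$, the product $dF_1\wedge\dots\wedge dF_\ell$ is a section of the line bundle with fibres $\bigwedge^\ell\q^f$. Its zero set contains no divisor, so it is empty.

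(ii) Let $V$ be an $h$-stable complement of $\q\cdot y$ in $\q^*$, and let $\Sigma=y+V$. The vector field $\xi:f\mapsto f+h\cdot f$ is tangent to $\Sigma$, vanishes at $y$, and satisfies $\xi F_i=d_iF_i$. Thus $F_i(y)=0$. By (i), the forms $dF_i(y)|_V$ are a basis of $V^*$, and they are eigenvectors of $\xi$ with eigenvalues $d_i$. So $\xi$ defines a positive grading on $k[\Sigma]$. The $F_i|_\Sigma$ are homogeneous with independent linear parts, hence they freely generate $k[\Sigma]$. Since $\q^*_\sing$ is a $Q$-stable cone, the ideal of $\Sigma\cap\q^*_\sing$ is graded. This set does not contain $y$, so it is empty.

(iii) At $s\in\Sigma$, the $dF_i(s)$ restrict to a basis of $T_s^*\Sigma$, and their common kernel is $\q\cdot s$. So $\q^*=T_s\Sigma\oplus\q\cdot s$, which gives smoothness. A divisorial component of $\q^*\setminus Q\Sigma$ would be the zero set of a nonconstant invariant. Such an invariant is nonconstant on $\Sigma$, and so has a zero there.

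(iv) The first assertion follows from (iii). Both $dF_1\wedge\dots\wedge dF_\ell$ and $\bigwedge^{(N-\ell)/2}B_f$ give Pl\"ucker coordinates of $\q^f$, and neither vanishes on $\q^*_\reg$. Their ratio is therefore constant, and $\sum(d_i-1)=(N-\ell)/2$.
\end{proof}

Set $\cO=k[[t]]$ and $\cK=k((t))$. A dot denotes the derivative in $t$, and $\Res$ the coefficient of $t^{-1}$. The \emph{critical level} is the invariant form
$$\kappa(x,x')=-\tfrac12\tr(\ad x\,\ad x').$$
Let $\widehat\q=\q((t))\oplus k\mathbf 1$ be the central extension defined by the cocycle $\Res\kappa(\dot a,a')$. The \emph{vacuum module} $\V$ is induced from the one-dimensional module of $\q[[t]]\oplus k\mathbf 1$ on which $\q[[t]]$ acts by $0$ and $\mathbf 1$ by $1$. We identify $\V$ with $U(\q_-)$, where $\q_-=t^{-1}\q[t^{-1}]$, and write $x[n]=xt^n$.

The centre of the vertex algebra $\V$ is
$$\z(\widehat\q)=\{v\in\V\mid\q[[t]]\,v=0\}.$$
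It is a commutative subalgebra of $U(\q_-)$, stable under the derivation $T$ defined by $Tx[-n]=n\,x[-n-1]$. These are general properties of the centre of an affine vertex algebra and do not require $\q$ to be reductive (see \cite[3.3]{Fr} and \cite{AP}).

Let $\V_m$ be the Poincar\'e--Birkhoff--Witt filtration of $\V$, with $\V_{-1}=0$. It is stable under $\q[[t]]$. The graded algebra $R=\gr\V=\bigoplus R_m$ is $S(\q((t))/\q[[t]])$. We view it as the algebra of polynomial functions on $\q^*[[t]]$ by setting $a(f)=\Res f(a)$. The action of $\q[[t]]$ on $R$ then comes from the coadjoint action. We also grade $\V$ and $R$ by \emph{weight}, where $x[-n]$ has weight $n$.

For $r\ge1$, set $\q_r=\q[t]/(t^r)$ and $M_r=\q^*[t]/(t^r)$. Let $M_r^\circ$ be the set of $f\in M_r$ with $f(0)$ regular. Elements of $R$ of weight less than $r$ lie in $k[M_r]$.

If $f\in\q^*[[t]]$ and $f(0)$ is regular, then $B_f$ has the same rank over $\cK$ as modulo $t$. So its kernel in $\q[[t]]$ is a direct summand of rank $\ell$, and this kernel maps onto the stabiliser in $\q_r$ of the image of $f$ in $M_r$. In particular, the stabilisers form a vector bundle of rank $r\ell$ on $M_r^\circ$.

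Under (P), define $F_{i,j}\in R$ by $F_i(f)=\sum_{j\ge0}F_{i,j}(f)\,t^j$. Then $F_{i,0}$ has degree and weight $d_i$, and $F_{i,j}=T^jF_{i,0}/j!$. For fixed $r$, we list the $F_{i,j}$ with $j<r$ as $\Phi_1,\dots,\Phi_{r\ell}$, and we write $d\Phi$ for the exterior product of their differentials.

\begin{lemma}\label{jets}
Assume (W) or (C). At every point of $M_r^\circ$ the $d\Phi_i$ are independent, and their common kernel is the tangent space to the orbit. If $G\in k[M_r]$ and $dG\wedge d\Phi=0$, then $G\in k[\Phi_1,\dots,\Phi_{r\ell}]$. Consequently $R^{\q[[t]]}$ is freely generated by the $F_{i,j}$.
\end{lemma}

\begin{proof}
The map $(F_1,\dots,F_\ell)$ is smooth on $\q^*_\reg$, so the induced map of jets is smooth on $M_r^\circ$. The orbits there have codimension $r\ell$, which gives the first assertion. The condition on $G$ says that $G$ is algebraic over $k(\Phi_1,\dots,\Phi_{r\ell})$. By \cite[Thm. 1.1]{PPY}, homogeneous polynomials whose differentials are independent outside a set of codimension two generate an algebraically closed subalgebra of the polynomial ring. This applies by Lemma~\ref{classical}(iv). Finally, every invariant satisfies the condition on $G$ for some $r$.
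\end{proof}

\section{A lemma of polarization.}\label{secpol}

In this section and the next, $\q$ is an arbitrary algebraic Lie algebra. For an algebraic subalgebra $\fb$, we denote by $\fb_u$ the Lie algebra of its unipotent radical. Orthogonals are taken with respect to $B_f$.

\begin{Definition}
An \emph{admissible polarization} of $f\in\q^*$ is a solvable algebraic subalgebra $\fb\subset\q$ such that $\fb^\perp=\fb$ and $\fb=\q^f+\fb_u$.
\end{Definition}

\begin{lemma}\label{admissible}
Let $\fu=\q_u$ and $f_0\in\fu^*$. Among the forms on $\q$ which extend $f_0$, those having an admissible polarization are dense.
\end{lemma}

\begin{proof}
We use induction on $\dim\q$. Let $\fs$ be the stabiliser of $f_0$ in $\q$, and let $\q'=\fs+\fu$. For any $f$ extending $f_0$ one has $\fu^\perp=\fs$. Hence
$$\q'^\perp=(\fu+\q^f)\cap\fs=(\fu\cap\fs)+\q^f\subset\q'.$$

Suppose first that $\q'\ne\q$. Since $\q'_u\supset\fu$, we may apply the induction hypothesis to each extension of $f_0$ to $\q'_u$. Thus, for a dense set of extensions $f$ of $f_0$, the form $f|_{\q'}$ has an admissible polarization $\fb\subset\q'$. The stabiliser of $f|_{\q'}$ in $\q'$ is $\q'^\perp$, and it lies in $\fb$. So $\fb^\perp\subset\q'$, and therefore $\fb^\perp=\fb$. Moreover $\fb=\q'^\perp+\fb_u=\q^f+\fb_u$, because $\fb\cap\fu\subset\fb_u$.

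Suppose now that $\q'=\q$. Then a reductive Levi factor $\fr$ of $\fs$ satisfies $\q=\fr\oplus\fu$, and this sum is orthogonal. Take $f$ with $f|_\fr$ regular semisimple. The stabiliser of $f|_\fr$ in $\fr$ is a Cartan subalgebra $\mathfrak t$, and $\mathfrak t\subset\q^f$. Let $\fb_\fr\supset\mathfrak t$ be a Borel subalgebra of $\fr$. Choose a complete flag of $\fu$ stable under the solvable algebra $\fb_\fr\oplus\fu$. Vergne's polarization $\mathfrak v\subset\fu$ of $f_0$ is the sum of the kernels of $B_{f_0}$ on the members of this flag \cite[1.12.10]{Di}. It is stable under $\fb_\fr$, which fixes $f_0$ and the flag. Then $\fb_\fr\oplus\mathfrak v$ is an admissible polarization of $f$.
\end{proof}

\begin{lemma}\label{polarization}
There is a dense open subset $\mathcal U\subset\q^*_\reg$ with the following property. For each $f\in\q^*[[t]]$ with $f(0)\in\mathcal U$, there is an $\cO$-basis $e_1,\dots,e_N$ of $\q[[t]]$ such that $\cB=\cO e_1\oplus\dots\oplus\cO e_b$ satisfies:
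\begin{enumerate}
\item[(i)] $f([\cB,\cB])=0$.
\item[(ii)] For $a\in\cB$, the matrix $A(a)$ of $\ad a$ in this basis is upper triangular. In particular $\cB$ is a subalgebra.
\item[(iii)] Let $\chi_1,\dots,\chi_N:\cB\to\cO$ be the diagonal entries of $A$. The list $\chi_1,\dots,\chi_b$ is a rearrangement of $-\chi_{b+1},\dots,-\chi_N$ and $\ell$ zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $f\in\q^*_\reg$ have an admissible polarization $\fb$, which has dimension $b$. By Lie's theorem, $\fb$ belongs to a $\fb$-stable complete flag of $\q$. The weights of $\fb$ on $\q$ vanish on $\fb_u$, so they are determined by their restrictions to $\q^f$. Now $\q^f$ is abelian, and $B_f$ is a perfect $\q^f$-invariant pairing between $\fb/\q^f$ and $\q/\fb$. So the analogues of (i)--(iii) over $k$ hold.

For each choice of rearrangement, conditions (i)--(iii) define a closed subvariety of the product of $\q^*$ with the variety of complete flags in $\q$. By Lemma~\ref{admissible}, an irreducible component of one of these finitely many varieties dominates $\q^*$. By generic smoothness, a nonempty open part of it is smooth over $\q^*_\reg$. Let $\mathcal U$ be its image. Arcs lift along a smooth surjective morphism. So every $f$ with $f(0)\in\mathcal U$ lifts to a flag of direct summands of $\q[[t]]$ satisfying (i)--(iii), and we take a basis adapted to this flag.
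\end{proof}

\section{A lemma of vanishing.}\label{secvan}

Until Lemma~\ref{vanishing}, we fix $f\in\q^*[[t]]$ with $f(0)\in\mathcal U$, and we keep the notation of Lemma~\ref{polarization}. Set $L=\cB\otimes_\cO\cK$. Then $L=\cB\oplus L_-$, where $L_-$ is spanned over $k$ by the $t^{-n}e_i$ with $n\ge1$ and $i\le b$.

Let $\cB^\vee$ be the space of linear forms on $\cB$ which vanish on some $t^n\cB$. Set
$$\cE=\bigoplus_{i,j\ge0}\cE^{i,j},\qquad\cE^{i,j}=\textstyle\bigwedge^i\cB^\vee\otimes\bigwedge^jL_-,$$
and give $\cE^{i,j}$ the degree $i-j$. Let $\iota(a)$ be the contraction with $a$ if $a\in\cB$, and the exterior multiplication by $a$ if $a\in L_-$. We extend $\iota$ linearly to $L$. These operators anticommute. All brackets of operators below are graded.

The space $\cE$ is the fermionic Fock module of $L$, and we recall its standard level one action \cite{FGZ}, \cite[3.8]{BD}. Each $X\in\mathfrak{gl}_b(\cK)=\operatorname{End}_\cK(L)$ acts by a normally ordered quadratic operator $\lambda(X)$, and
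\begin{equation}\label{fermion}
\begin{aligned}
[\lambda(X),\iota(a)]&=\iota(Xa),\\
[\lambda(X),\lambda(X')]&=\lambda([X,X'])+\Res\tr(\dot XX').
\end{aligned}
\end{equation}
The operator $\lambda(X)$ has three components, of bidegrees $(1,1)$, $(0,0)$ and $(-1,-1)$. If $X\cB\subset\cB$, the first is zero and $\lambda(X)$ acts on $\bigwedge\cB^\vee$ in the natural way.

Let $g\in GL_N(\cO)$ express the $e_i$ in a basis of $\q$, and let $\Gamma=g^{-1}\dot g$. Extend $A$ and the $\chi_i$ to $L$ by $\cK$-linearity, and set
$$\omega(a)=-\tfrac12\Res\tr(\Gamma A(a)).$$
Let $\hbar$ be an indeterminate. For $a\in L$, define an operator on $(\V\otimes\cE)[\hbar^{\pm1}]$ by
$$\theta(a)=a\otimes1+1\otimes\lambda(\ad_La)+\omega(a)-\hbar^{-1}\Res f(a).$$
The two scalar terms vanish for $a\in\cB$. The next lemma is the only place where the value of the level is used.

\begin{lemma}\label{anomaly}
The map $\theta$ is a representation of the Lie algebra $L$.
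\end{lemma}

\begin{proof}
In the basis of $\q$ one has $\ad a=gA(a)g^{-1}$, and so
$$\ad\dot a=g\Bigl(\tfrac{d}{dt}A(a)+[\Gamma,A(a)]\Bigr)g^{-1}.$$
Since $A$ is triangular, it follows that
$$\kappa(\dot a,a')=-\tfrac12\sum_{i=1}^N\tfrac{d}{dt}\bigl(\chi_i(a)\bigr)\,\chi_i(a')-\tfrac12\tr\bigl(\Gamma A([a,a'])\bigr).$$
By Lemma~\ref{polarization}(iii), the sum over $i\le N$ is twice the sum over $i\le b$. Hence
$$\Res\kappa(\dot a,a')=-\Res\sum_{i=1}^b\tfrac{d}{dt}\bigl(\chi_i(a)\bigr)\,\chi_i(a')+\omega([a,a']).$$
The first term on the right is opposite to the cocycle in \eqref{fermion} for $X=\ad_La$ and $X'=\ad_La'$. As $f([a,a'])=0$, we obtain $[\theta(a),\theta(a')]=\theta([a,a'])$.
\end{proof}

We now recall the construction of the semi-infinite differential, in a form which will give its reduction modulo $\hbar$.

\begin{lemma}\label{differential}
There is an operator $D$ of degree one on $(\V\otimes\cE)[\hbar^{\pm1}]$ such that $D^2=0$ and $[D,\iota(a)]=\theta(a)$ for all $a\in L$. On the part $j=0$ it is the Chevalley--Eilenberg differential of $\cB$ with coefficients in $\V$.
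\end{lemma}

\begin{proof}
Define $D$ on the part $j=0$ as stated, and extend it by the rule
\begin{equation}\label{recursion}
D\,\iota(a)=\theta(a)-\iota(a)\,D\qquad(a\in L_-).
\end{equation}
This is consistent because $[\theta(a),\iota(a')]=\iota([a,a'])$ is skew-symmetric in $a$ and $a'$. For $a\in\cB$, the operator $[D,\iota(a)]-\theta(a)$ vanishes on the part $j=0$ by Cartan's formula. By the same skew-symmetry it commutes with $\iota(L_-)$. So it is zero.

An operator of positive degree whose bracket with every $\iota(a)$ vanishes is zero. Indeed, by induction on $i$, it sends $\V\otimes\cE^{i,0}$ to vectors of positive degree killed by $\iota(\cB)$, and such vectors are zero. One then applies $\iota(L_-)$. By Lemma~\ref{anomaly},
$$[[D,\theta(a)],\iota(a')]=\theta([a,a'])-[\theta(a),\theta(a')]=0,$$
so $[D,\theta(a)]=0$. Then $[D^2,\iota(a)]=[D,\theta(a)]=0$, so $D^2=0$.
\end{proof}

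Let $\widetilde\V=\bigoplus_m\hbar^m\V_m$ be the Rees module, so that $\widetilde\V/\hbar\widetilde\V=R$. Set
$$\cC^{i,j}=\widetilde\V\otimes\hbar^j\cE^{i,j},\qquad\cC^s=\prod_{i-j=s}\cC^{i,j}.$$
For $a\in L_-$, the operators $\hbar\iota(a)$ and $\hbar\theta(a)$ preserve $\bigoplus\cC^{i,j}$. By \eqref{recursion} and induction on $j$, so does $D$, and $D$ changes $j$ by $0$, $-1$ or $-2$. Hence $D$ extends to the products. We obtain a complex $\cC$ of torsion-free $k[\hbar]$-modules. The vacuum vector $1\in\cC^{0,0}$ satisfies $D1=0$.

A bar will denote reduction modulo $\hbar$, so that $\bar\cC^{i,j}=R\otimes\cE^{i,j}$. Let $I\subset R$ be the ideal generated by the $a-a(f)$ with $a\in L_-$. It is the ideal of the affine space $f+\operatorname{Ann}\cB$, where $\operatorname{Ann}\cB$ is the set of $f'\in\q^*[[t]]$ with $f'(\cB)=0$. This space is $\cB$-stable by Lemma~\ref{polarization}(i).

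\begin{lemma}\label{Hzero}
Taking the component $j=0$ modulo $I$ defines a morphism of complexes $\rho$ from $\bar\cC$ to the Chevalley--Eilenberg complex of $\cB$ with coefficients in $R/I$. Every cocycle in $\bar\cC^0$ is the sum of a coboundary and a multiple of $1$.
\end{lemma}

\begin{proof}
For $a\in L_-$, the reduction of $\hbar\theta(a)$ is the multiplication by $a-a(f)$, plus an operator of bidegree $(1,1)$. By \eqref{recursion}, it follows that $\bar D=D'+D''$, where:
\begin{itemize}
\item $D'$ has bidegree $(0,-1)$ and is, up to sign, the Koszul differential of the elements $a-a(f)$;
\item $D''$ has bidegree $(1,0)$ and is the Chevalley--Eilenberg differential on the part $j=0$.
\end{itemize}
This gives the first assertion.

As $\cB$ is a direct summand of $\q[[t]]$, a basis of $L_-$ is part of a system of free generators of $R$. So $D'$ is exact for $j>0$, and its image in $R$ is $I$.

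Next we show that $(R/I)^\cB=k$. The map $a\mapsto a\cdot f$ sends $\cB$ into $\operatorname{Ann}\cB$, which is free of rank $N-b$. Since $f(0)$ is regular, its reduction modulo $t$ has rank $b-\ell=N-b$. So it is surjective. Thus, modulo any $t^r$, the vector fields from $\cB$ span the tangent space of $f+\operatorname{Ann}\cB$ at $f$, and hence on an open set. An invariant function is therefore constant.

Now let $u=(u_j)$ be a cocycle, with $u_j\in\bar\cC^{j,j}$. Then $\rho(u)$ is a constant, and after subtracting a multiple of $1$ we have $u_0\in I$. Suppose that $u_0=\dots=u_{j-1}=0$ and $u_j=D'w$ for some $w\in\bar\cC^{j,j+1}$, as is the case for $j=0$. After subtracting $\bar Dw$ we have $u_j=0$. The cocycle condition then gives $D'u_{j+1}=0$, so $u_{j+1}$ lies in the image of $D'$. We may thus continue indefinitely. The successive elements $w$ define an element of the product $\bar\cC^{-1}$, whose coboundary is $u$.
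\end{proof}

\begin{Definition}\label{obstruction}
Let $1\le n\le m$, and let $v\in\V_m$ be homogeneous of weight $w$, with $\q[[t]]\,v\subset\V_{m-n}$. For $a\in\q[[t]]$, let $c(a)\in R_{m-n}$ be the class of $av$. We call $c$ the \emph{obstruction} of $v$ at order $n$. For $r>w$, it is a $1$-cocycle of $\q_r$ with values in $k[M_r]$.
\end{Definition}

\begin{lemma}\label{vanishing}
Let $\q$ be any algebraic Lie algebra, and let $c$ be an obstruction. If $f\in M_r^\circ$ and $a\in\q_r$ satisfy $a\cdot f=0$, then $c(a)(f)=0$.
\end{lemma}

\begin{proof}
The stabilisers form a vector bundle on $M_r^\circ$, so we may assume that $f(0)\in\mathcal U$. By Section~\ref{prelim}, we may lift $f$ to $\q^*[[t]]$ and $a$ to the kernel of $B_f$ in $\q[[t]]$. Take $\cB$ and $\cC$ as above. Over $\cK$, the subspace $L$ is maximal isotropic for $B_f$. So it contains the kernel, and $a\in\cB$.

Set $u=\hbar^mv\otimes1\in\cC^{0,0}$. By Lemma~\ref{differential} and the hypothesis on $v$, one has $Du=\hbar^n\gamma$, where $\gamma\in\cC^{1,0}$ and $\bar\gamma$ is the cochain $c|_\cB$.

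We claim that for $0\le s\le n$ one can write
$$u=z_s+Dw_s+\hbar^su_s,\qquad z_s\in k[\hbar]\cdot1,\quad w_s\in\cC^{-1},\quad u_s\in\cC^0.$$
This is clear for $s=0$. Given such an expression, one has $\hbar^sDu_s=\hbar^n\gamma$. If $s<n$, then $\bar u_s$ is a cocycle, and Lemma~\ref{Hzero} gives an expression for $s+1$.

For $s=n$ we get $\gamma=Du_n$. Reduce this modulo $\hbar$ and apply $\rho$. We obtain $G\in R$ such that $c(a')\equiv a'G\pmod I$ for all $a'\in\cB$. Take $a'=a$ and evaluate at $f$. Since $a\cdot f=0$, the right hand side vanishes.
\end{proof}

\section{Two lemmas of exactness.}\label{secexact}

Let $v$, $c$ and $r>w$ be as in Definition~\ref{obstruction}. We show that $c$ is a coboundary under either of our hypotheses.

\begin{lemma}\label{exactW}
Assume (W). Then there is $G\in k[M_r]$ such that $c(a)=aG$ for all $a\in\q_r$.
\end{lemma}

\begin{proof}
Let $Q_r=Q(k[t]/(t^r))$, a connected algebraic group with Lie algebra $\q_r$. On the finite dimensional space of vectors of weight at most $w$ in $\V$, the algebra $\q$ acts by the adjoint action and $t\q[[t]]$ acts nilpotently. So this space is a rational $Q_r$-module. By connectedness, $gv-v\in\V_{m-n}$ for all $g\in Q_r$. Let $C(g)\in k[M_r]$ be its class in $R_{m-n}$. Then
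\begin{equation}\label{groupcocycle}
C(gg')(f)=C(g)(f)+C(g')(g^{-1}f),
\end{equation}
and the differential of $C$ is $c$.

Let $\Sigma\subset\q^*_\reg$ be a Weierstrass section, and let $\Sigma_r\subset M_r^\circ$ be its space of jets. By Lemma~\ref{classical}(iii), the map
$$Q_r\times\Sigma_r\longrightarrow M_r,\qquad(g,s)\longmapsto g^{-1}s$$
is smooth. Its image $M'$ is the set of $f$ with $f(0)\in Q\Sigma$, so $M_r\setminus M'$ has codimension at least two. The invariants $\Phi_i$ are coordinates on $\Sigma_r$, so each orbit meets $\Sigma_r$ at most once.

Let $s\in\Sigma_r$. By \eqref{groupcocycle}, the function $g\mapsto C(g)(s)$ is a homomorphism from the stabiliser of $s$ to the additive group. Its differential is zero by Lemma~\ref{vanishing}. Its image is therefore finite, hence trivial. By \eqref{groupcocycle} again, $C(g)(s)$ depends only on the point $g^{-1}s$.

So the formula $G(g^{-1}s)=C(g)(s)$ defines a function on $M'$. It is regular by smooth descent, and it extends to $M_r$ by normality. For $f=g^{-1}s$ and $g'\in Q_r$ one has
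$$G(g'^{-1}f)-G(f)=C(gg')(s)-C(g)(s)=C(g')(f).$$
Thus $C(g')=g'G-G$, and it remains to differentiate.
\end{proof}

\begin{lemma}\label{exactC}
Assume (C). Then there is $G\in k[M_r]$ such that $c(a)=aG$ for all $a\in\q_r$.
\end{lemma}

\begin{proof}
For $a\in\q_r$, let $\xi_a$ be the vector field $G\mapsto aG$ on $M_r$. By Lemmas~\ref{jets} and~\ref{vanishing}, the rule $\xi_a\mapsto c(a)$ defines a section over $M_r^\circ$ of the quotient of the cotangent bundle by the trivial subbundle spanned by the $d\Phi_i$. The complement of $M_r^\circ$ has codimension at least three, so $H^1(M_r^\circ,\mathcal O_{M_r})=0$. The section therefore lifts to a $1$-form $\eta$, and $\eta$ extends to $M_r$. The cocycle identity says that $d\eta(\xi_a,\xi_{a'})=0$ for all $a,a'$. That is, $d\eta\wedge d\Phi=0$.

It suffices to show that every polynomial $1$-form $\eta$ with $d\eta\wedge d\Phi=0$ can be written $dG+\sum p_i\,d\Phi_i$, with $G,p_i\in k[M_r]$. We may assume $\eta$ homogeneous, and we use induction on its degree.

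We apply Saito's division lemma \cite{Sa}: an $s$-form whose product with $d\Phi$ is zero lies in the ideal generated by the $d\Phi_i$, provided that the zero set of $d\Phi$ has codimension greater than $s$. With $s=2$, this gives $d\eta=\sum d\Phi_i\wedge\eta_i$, where the $\eta_i$ are homogeneous of smaller degree. Differentiating, and multiplying by all $d\Phi_j$ with $j\ne i$, we get $d\eta_i\wedge d\Phi=0$. By induction, $\eta_i\equiv dG_i$ modulo the $d\Phi_j$.

Set $\eta'=\eta+\sum G_i\,d\Phi_i$. Then
$$d\eta'=\sum_{i<j}p_{ij}\,d\Phi_i\wedge d\Phi_j$$
for some polynomials $p_{ij}$. Differentiating again gives $dp_{ij}\wedge d\Phi=0$. By Lemma~\ref{jets}, each $p_{ij}$ is a polynomial in $\Phi_1,\dots,\Phi_{r\ell}$. So $d\eta'$ is the pullback of a closed $2$-form on $k^{r\ell}$, and this form is exact. After subtracting from $\eta'$ the pullback of a primitive, we are left with a closed, hence exact, $1$-form.
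\end{proof}

\section{The centre at the critical level.}

\begin{theorem}\label{FF}
Let $\q$ be an algebraic Lie algebra satisfying (W) or (C). Then for $1\le i\le\ell$ there is an element $S_i\in\z(\widehat\q)$ of weight $d_i$ with symbol $F_{i,0}$. The algebra $\z(\widehat\q)$ is freely generated by the $T^jS_i$, for $1\le i\le\ell$ and $j\ge0$, and
$$\gr\z(\widehat\q)=S\bigl(\q((t))/\q[[t]]\bigr)^{\q[[t]]}.$$
\end{theorem}

\begin{proof}
Let $m=d_i$, and let $v\in\V_m$ be any vector of weight $m$ with symbol $F_{i,0}$. Since $F_{i,0}$ is invariant, $\q[[t]]\,v\subset\V_{m-1}$.

Suppose that $\q[[t]]\,v\subset\V_{m-n}$ with $1\le n\le m$, and let $c$ be the obstruction at order $n$. By Lemma~\ref{exactW} or Lemma~\ref{exactC}, there is $G\in R$ with $c(a)=aG$ for all $a\in\q[[t]]$. The element $x[s]$ preserves the degree in $R$ and lowers the weight by $s$. So we may replace $G$ by its component of degree $m-n$ and weight $m$. Lift it to a vector $v'\in\V_{m-n}$ of weight $m$. Then $v-v'$ has the same symbol as $v$, and
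$$\q[[t]]\,(v-v')\subset\V_{m-n-1}.$$
After at most $m$ steps we reach a vector $S_i$ killed by $\q[[t]]$.

The vector $T^jS_i$ lies in $\z(\widehat\q)$ and has symbol $j!\,F_{i,j}$. On the other hand, $\gr\z(\widehat\q)\subset R^{\q[[t]]}$, and the latter algebra is freely generated by the $F_{i,j}$ by Lemma~\ref{jets}. The remaining assertions follow.
\end{proof}

\begin{Remark}
A reductive Lie algebra satisfies (W), by Kostant's theorem \cite{K}. In that case Theorem~\ref{FF} is the theorem of Feigin and Frenkel \cite{FF2} on the generators of the centre. The proof above uses neither screening operators nor the Langlands dual algebra. It does not give their identification of the centre with functions on opers.
\end{Remark}

\section{Shift of argument.}\label{secshift}

Assume (P), let $\mu\in\q^*$, and let $u$ be an indeterminate. Define $F^\mu_{i,j}\in S^j(\q)$ by
$$F_i(\mu+uf)=\sum_{j=0}^{d_i}F^\mu_{i,j}(f)\,u^j.$$
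The \emph{shift of argument subalgebra} $\cA_\mu\subset S(\q)$ is generated by the $F^\mu_{i,j}$ with $1\le j\le d_i$.

We need the following result of Panyushev and Yakimova \cite[Thm. 3.2]{PY}, which rests on Bolsinov's criterion \cite{Bo}. Suppose that $\q^*_\sing$ has codimension at least two, that $\sum d_i=b$, and that $\mu$ is regular. Then $\cA_\mu$ is a polynomial algebra of Krull dimension $b$. If the codimension is at least three, then $\cA_\mu$ is also a maximal Poisson commutative subalgebra of $S(\q)$.

\begin{theorem}\label{Vinberg}
Let $\q$ be an algebraic Lie algebra satisfying (W) or (C), and let $\mu\in\q^*$.
\begin{enumerate}
\item[(i)] There are pairwise commuting elements $S^\mu_{i,j}\in U(\q)$, for $1\le i\le\ell$ and $1\le j\le d_i$, such that $S^\mu_{i,j}$ has filtration degree at most $j$ and its class in $S^j(\q)$ is $F^\mu_{i,j}$.
\item[(ii)] If $\mu$ is regular, these $b$ elements freely generate a commutative subalgebra $\widehat\cA_\mu$, and $\gr\widehat\cA_\mu=\cA_\mu$.
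\item[(iii)] If $\mu$ is regular and (C) holds, then $\widehat\cA_\mu$ is a maximal commutative subalgebra of $U(\q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The subalgebra $[\q_-,\q_-]$ lies in $t^{-2}\q[t^{-1}]$. So the formula
$$\varphi(x[-n])=xu^n+\delta_{n,1}\,\mu(x)$$
defines an algebra homomorphism $\varphi:U(\q_-)\to U(\q)[u]$. It satisfies $\varphi\circ T=u^2\partial_u\circ\varphi$. Write $\varphi(S_i)=\sum_{j=0}^{d_i}S^\mu_{i,j}u^j$, with $S_i$ as in Theorem~\ref{FF}. The constant term is a scalar.

Expand $S_i$ in monomials $x_1[-n_1]\cdots x_s[-n_s]$ with $\sum n_p=d_i$. In the image of such a monomial, the coefficient of $u^j$ has filtration degree at most $j$. It has degree less than $j$ unless all the $n_p$ equal $1$. The monomials with all $n_p=1$ give the symbol $F_{i,0}$. Hence the class of $S^\mu_{i,j}$ is $F^\mu_{i,j}$.

The image of $\z(\widehat\q)$ under $\varphi$, followed by evaluation at $u=1$, is a commutative algebra. It contains the values at $u=1$ of $(u^2\partial_u)^s\varphi(S_i)$ for all $s\ge0$. So it contains the values at $u=1$ of all derivatives of the polynomial $\varphi(S_i)$, and therefore all its coefficients.

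(ii) By Lemma~\ref{classical}(iv), the result quoted above applies. The algebra $\cA_\mu$ has Krull dimension $b$ and is generated by $\sum d_i=b$ elements. These elements are thus algebraically independent, and (ii) follows from (i).

(iii) If $x\in U(\q)$ commutes with $\widehat\cA_\mu$, then its symbol Poisson commutes with $\cA_\mu$, and so lies in $\cA_\mu$. By (ii) and induction on the degree, $x\in\widehat\cA_\mu$.
\end{proof}

\section{Types A, B, D, ${\rm E}_6$ and ${\rm E}_7$.}

Let $\p$ be a biparabolic subalgebra of a simple Lie algebra. Its canonical truncation $\p_\Lambda$ is algebraic, and $Sy(\p)=Sy(\p_\Lambda)=Y(\p_\Lambda)$. For $\mu\in\p^*$, the subalgebra of $S(\p)$ generated by the shifts of all semi-invariants in the direction $\mu$ depends only on $\mu|_{\p_\Lambda}$. It is the shift of argument subalgebra of $\p_\Lambda$ for this restriction, and we denote it again by $\cA_\mu$. Simple roots are numbered as in Bourbaki.

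\begin{theorem}\label{bipar}
Let $\p$ be one of the following:
\begin{enumerate}
\item[(a)] a biparabolic subalgebra of a simple Lie algebra of type A;
\item[(b)] a maximal parabolic subalgebra of a simple Lie algebra of type B, D or ${\rm E}_6$;
\item[(c)] the maximal parabolic subalgebra in type ${\rm E}_7$ obtained by removing $\alpha_3$.
\end{enumerate}
Then $\z(\widehat{\p_\Lambda})$ is freely generated by lifts of the generators of $Sy(\p)$ and by their derivatives. For every $\mu\in\p^*$ whose restriction to $\p_\Lambda$ is regular, there is a commutative subalgebra $\widehat\cA_\mu\subset U(\p)$ with $\gr\widehat\cA_\mu=\cA_\mu$. It is a polynomial algebra in $\frac12(\dim\p_\Lambda+\operatorname{ind}\p_\Lambda)$ generators.
\end{theorem}

\begin{proof}
In each case $Y(\p_\Lambda)$ is polynomial and $\p_\Lambda$ has an adapted pair. In case (a), these two facts are proved in \cite{J1} and \cite{J2} respectively. In cases (b) and (c) they are proved in \cite[Sections 7, 8, 10, 11, 12]{FL2}, which completes the cases settled in \cite{FJ,FL1,PPY,J3}. By Lemma~\ref{classical}(ii), $\p_\Lambda$ satisfies (W). Theorems~\ref{FF} and~\ref{Vinberg} now apply.
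\end{proof}

\begin{Remark}
The weights of the $S_i$ are the degrees of the basic invariants, which are computed in \cite{FL2} for the cases treated there. In type ${\rm E}_6$ with $\alpha_6$ removed, $\p_\Lambda$ has dimension $61$, the weights are $6,8,18$, and $\widehat\cA_\mu$ has $32$ generators. In case (c), $\p_\Lambda$ has dimension $85$, the weights are $3,6,8,10,18$, and $\widehat\cA_\mu$ has $45$ generators.
\end{Remark}

\end{document}
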